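\documentclass[12pt, reqno, letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\M{{\bf M}}
\def\R{\mathbb{R}}
\def\m{\mathfrak{m}}
\def\e{\epsilon}
\def\lam{\lambda}
\def\mc{\mathcal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[]{Volume comparison with an integrable vector field and optimal bounds on the singular set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Gromov-Hausdorff limits of noncollapsed $n$-manifolds on which $\Ric+\frac12\mc L_Vg$ is bounded from below, assuming only a local $L^p$ bound on $V$ for some $p\ge1$. We prove that the volume converges and that the singular set has dimension at most $n-\min(p,2)$. Examples show that this bound is optimal for every $p\geq 1$ when $n\ge4$. Thus the exact threshold for codimension two is $L^2$, far below the scale invariant space $L^n$.

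We also prove that tangent cones are metric cones wherever a Riesz potential of $|V|$ stays bounded. For a point singularity $|V|\le H(d(\cdot,O))$, with $H$ nonincreasing and $n\ge3$, the cone property holds for all limits if and only if $\int_0^1H<\infty$. The proofs rest on new volume comparison results whose error terms are linear in the $L^1$ norm of $V$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The structure theory of Cheeger and Colding (\cite{Co}, \cite{ChCo1}, \cite{ChCo2}) is built on the Bishop-Gromov inequality. For a noncollapsed limit of $n$-manifolds with a lower Ricci bound, it shows that volume passes to the limit, that tangent cones are metric cones, and that the singular set has dimension at most $n-2$. Ricci solitons come instead with a bound on a modified tensor. This leads to the condition
\be\label{ric}
\Ric+\frac12\mc L_Vg\ge-\lam g,
\ee
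where $\lam\ge0$ and $V$ is a smooth vector field. When $V$ is a gradient, the left side is the Bakry-\'Emery Ricci curvature. We ask how large $V$ may be before the three conclusions fail for the original metric and its unweighted volume.

Comparison theorems under \eqref{ric} for gradient fields were developed by Wei and Wylie \cite{WW}, among others. F. Wang and X.H. Zhu \cite{WZ} carried out the Cheeger-Colding theory for bounded gradient fields. Q.S. Zhang and M. Zhu \cite{ZZ} proved the three conclusions for general vector fields under the assumptions
\be\label{zz}
|V|\le\frac{K}{d(\cdot,O)^\alpha}\quad\text{with }0\le\alpha<1,\qquad \vol(B(\cdot,1))\ge\rho .
\ee
Their work is the closest to ours. See \cite{ZZ2} for two sided bounds. In a parallel line of research, the negative part of the Ricci curvature is bounded in $L^q$ with $q>n/2$ (\cite{PW}, \cite{TZ}, \cite{Ke}) or in a Kato class (\cite{CMT1}, \cite{CMT2}). Weighted volume comparison under integral Bakry-\'Emery bounds is studied by Wu \cite{Wu} and by Ye and X.H. Zhu \cite{YZ}. Since $|V|^2$ scales like curvature, the range $q>n/2$ corresponds to $V\in L^p$ with $p>n$, and \eqref{zz} lies in that range. We know of no earlier structure theorem for $p\le n$.

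In this paper we treat all $p\ge1$. Manifolds are complete, connected, without boundary and of dimension $n\ge2$. We consider pointed manifolds $(\M_i,g_i,o_i)$ which satisfy \eqref{ric} with vector fields $V_i$ and a common $\lam$, and for which
\be\label{nc}
\vol(B(x,r))\ge\rho r^n\quad\text{for all }x\in\M_i,\ 0<r\le1,
\ee
\be\label{lp}
\sup_i\int_{B(o_i,R)}|V_i|^p\,dg_i<\infty\quad\text{for every }R>0.
\ee
Both conditions follow from \eqref{zz}, the second one with some $p>n$. Condition \eqref{nc} is the usual noncollapsing assumption for integral bounds, see \cite{TZ}. Proposition \ref{exhorn} shows that it cannot be replaced by a bound on unit balls, for any finite $p$.

A point $x$ of a limit space $(Y,d)$ is called regular if $(Y,r^{-1}d,x)$ converges to $\R^n$ as $r\to0$. The remaining points form the singular set $S(Y)$. We write $\dim$ for Hausdorff dimension, and $\mc H^n$ for Hausdorff measure normalized to be Lebesgue measure on $\R^n$. Our main results are the following.

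\begin{theorem}[Size of the singular set]\label{main1}
Assume \eqref{ric}, \eqref{nc} and \eqref{lp} for some $p\ge1$. Then the sequence is precompact in the pointed Gromov-Hausdorff topology. If it converges to $Y$, then the volume measures converge to $\mc H^n$, and
\[
\dim S(Y)\le n-\min(p,2).
\]
For $n\ge4$ and any $p\ge1$, no smaller bound is valid.
\end{theorem}

\begin{theorem}[Tangent cones are metric cones]\label{main2}
Let $Y$ be a limit as in Theorem \ref{main1}.

(a) Suppose that $x_i\to x\in Y$ and
\be\label{riesz}
\sup_i\int_{B(x_i,1)}\frac{|V_i|(y)}{d(x_i,y)^{n-1}}\,dg_i(y)<\infty.
\ee
Then every tangent cone at $x$ is a metric cone and an $RCD(0,n)$ space. The singular points with this property form a set of dimension at most $n-2$.

(b) If $p\le n$, then all tangent cones are metric cones outside a set of dimension at most $n-p$. This bound is optimal for $n\ge4$ and $1\le p<n-1$.

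(c) If $p>n$, or more generally if the $V_i$ are bounded in the Lorentz space $L^{n,1}(B(o_i,R))$ for every $R$, then all tangent cones at all points are metric cones. For $n\ge3$, a bound in $L^n$ is not sufficient.
\end{theorem}

For point singularities we obtain an exact criterion, under the same noncollapsing assumption as in \cite{ZZ}.

\begin{theorem}[Point singularities]\label{main3}
Let $H:(0,\infty)\to(0,\infty)$ be nonincreasing. Consider sequences satisfying \eqref{ric} with a common $\lam$, together with
\be\label{dini}
|V_i|\le H(d(\cdot,O_i))\ \text{ for some }O_i\in\M_i,\qquad\vol(B(\cdot,1))\ge\rho.
\ee

(a) If $\int_0^1H<\infty$, then for every limit $Y$ the volume converges, all tangent cones are metric cones, and $\dim S(Y)\le n-2$.

(b) If $\int_0^1H=\infty$ and $n\ge3$, then there is such a sequence, with $\lam=0$ and satisfying \eqref{nc}, whose limit has a tangent cone that is not a metric cone.
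\end{theorem}

Theorems 1.1 and 1.2 of \cite{ZZ} are the case $H(r)=Kr^{-\alpha}$ of (a). By (b), the cone property fails at $\alpha=1$ however small $K$ is. We do not know whether the bound of Theorem \ref{main1} is optimal when $p<2$ and $n=2$ or $3$.

We now describe the proof. Under \eqref{lp} there is no useful pointwise Laplacian comparison, because the integral of $|V|$ along a given geodesic is not controlled. Section 2 shows that it is controlled along most geodesics. The idea is that the volume element can only become small after this integral has become large, and that a truncated integral does not see what happens afterwards. This gives a segment inequality, a volume upper bound and an almost monotone quantity, all with errors linear in $\|V\|_{L^1}$. In Section 3 we prove that limits are $RCD(0,n)$ spaces when $V_i\to0$ in $L^1$. In Section 4 we exclude half spaces by a degree argument that needs no Hessian estimate. The main theorems are proved in Section 5, and the examples are in the appendix.

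\section{New volume comparison theorems}

In this section $(\M,g)$ satisfies \eqref{ric}, and no bound on $V$ is assumed. We denote by $\omega_n$ the volume of the unit ball of $\R^n$.

\subsection{Comparison along one geodesic}

Let $\gamma:[0,1]\to\M$ be a geodesic of length $\ell$, and let $K\ge0$. Put
\[
f(t)=\big(|\langle V,\gamma'\rangle|-K\ell\big)_+,\qquad a_K(\gamma)=\int_0^1f\,dt,\qquad\kappa=K\ell+\lam\ell^2,\qquad A=a_K(\gamma)+\kappa,
\]
and $v(t)=\langle V,\gamma'(t)\rangle+\lam\ell^2t$. Since $\frac{d}{dt}\langle V,\gamma'\rangle=\frac12\mc L_Vg(\gamma',\gamma')$, we have
\be\label{v}
\Ric(\gamma',\gamma')\ge-v',\qquad|v|\le f+\kappa.
\ee
A \emph{Jacobian along $\gamma$} is a continuous function $J$ on $[0,1]$, smooth and positive on $(0,1)$, such that
\[
(\log J)''+\frac1n\big((\log J)'\big)^2+\Ric(\gamma',\gamma')\le0.
\]
Part (a) of the next lemma is the Riccati inequality of \cite{WW}. The change of parameter used for (b) is due to Wylie \cite{Wy}.

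\begin{lemma}\label{ode}
Let $J$ be a Jacobian along $\gamma$, and let $\zeta=(\log J)'-v$.

(a) We have $\zeta'\le-(\zeta+v)^2/n$. In particular $\zeta$ is nonincreasing.

(b) For $t\in[0,1]$, $\ J(t)^{1/n}\ge e^{-3A/n}\big[(1-t)J(0)^{1/n}+tJ(1)^{1/n}\big]$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{v}. For (b), let $F(t)=\int_0^tv$ and $u=(Je^{-F})^{1/n}$. By (a),
\[
(e^{2F/n}u')'=e^{2F/n}\,\frac un\Big(\zeta'+\frac{\zeta^2+2v\zeta}{n}\Big)\le0.
\]
So $u$ is a concave function of $s(t)=\int_0^te^{-2F/n}$. The oscillation of $F$ is at most $A$. Hence $s(t)/s(1)\ge te^{-2A/n}$ and $1-s(t)/s(1)\ge(1-t)e^{-2A/n}$. Passing from $u$ back to $J^{1/n}$ costs one more factor $e^{-A/n}$.
\end{proof}

For $z\neq y$ outside the cut locus of $y$, let $\gamma_{yz}$ be the minimal geodesic from $y$ to $z$. Let $w$ be the volume element in polar coordinates at $y$, in the direction of $z$. The map $z\mapsto\gamma_{yz}(t)$ has Jacobian determinant $J(t)=t\,w(t\ell)/w(\ell)$, which is a Jacobian along $\gamma_{yz}$. Lemma \ref{ode}(b), followed by the limit $t\to0$, gives
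\be\label{w}
\frac{w(\ell)}{\ell^{n-1}}\le e^{3A}\,\frac{w(t\ell)}{(t\ell)^{n-1}},\qquad w(\ell)\le e^{3A}\ell^{n-1}.
\ee

\subsection{Segment inequality and volume upper bound}

The following is a truncated form of the segment inequality of \cite{ChCo1}, applied to $V$ itself.

\begin{theorem}[Segment inequality]\label{seg}
For any ball $B=B(x,r)$ and any $K\ge0$,
\[
\iint_{B\times B}\big(1-e^{-a_K(\gamma_{yz})}\big)\,dy\,dz\le C(n)e^{4Kr+8\lam r^2}\,r\vol(B)\int_{B(x,2r)}(|V|-K)_+\,dg .
\]
\end{theorem}

\begin{proof}
Let $J(t)$ and $\bar J(t)$ be the Jacobian determinants of $z\mapsto\gamma_{yz}(t)$ and $y\mapsto\gamma_{yz}(t)$. Both are Jacobians along $\gamma=\gamma_{yz}$, and $J(1)=\bar J(0)=1$. The two maps are injective off the cut locus and send $B$ into $B(x,2r)$. Also $f\le2r(|V|-K)_+$ along $\gamma$. By the change of variables formula it suffices to prove
\be\label{ptw}
1-e^{-a_K(\gamma)}\le C(n)e^{2\kappa}\int_0^1f\,(J+\bar J)\,dt.
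\ee
This inequality is unchanged when $\gamma$ is reversed. So we may assume that $\langle V,\gamma'\rangle\ge0$, and hence $v\ge0$, on a set of measure at least $1/2$. Let $\zeta,\bar\zeta$ be associated with $J,\bar J$ as in Lemma \ref{ode}. Put $a'=\int_{3/4}^1f$ and $a''=\int_0^{3/4}f$.

{\it Step 1.} If $\zeta(3/4)>0$, then $\zeta>0$ on $(0,3/4]$. There $(1/\zeta)'\ge0$, and $(1/\zeta)'\ge1/n$ on a set of measure at least $1/4$. So in any case $\zeta(3/4)\le4n$. On $[3/4,1]$ we get $(\log J)'\le4n+\kappa+f$, and hence $J(t)\ge\exp(-n-\kappa-\int_t^1f)$. Therefore
\be\label{a1}
\int_{3/4}^1fJ\,dt\ge e^{-n-\kappa}(1-e^{-a'}).
\ee
This proves \eqref{ptw} if $a'\ge1$.

{\it Step 2.} Suppose $a'<1$. Then $v\le8+\kappa$ on a set $I\subset[3/4,1]$ of measure at least $1/8$. Let $\xi=\bar\zeta+8+\kappa$. If $\xi(3/4)<0$, then $\xi<0$ on $[3/4,1)$. There $(1/\xi)'\ge0$, and $(1/\xi)'\ge1/n$ on $I$. So in any case $\xi(3/4)\ge-8n$. On $[0,3/4]$ we get $(\log\bar J)'\ge-8n-8-2\kappa-f$, and as before
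\[
\int_0^{3/4}f\bar J\,dt\ge e^{-8n-8-2\kappa}(1-e^{-a''}).
\]
Together with \eqref{a1} and $1-e^{-a'-a''}\le(1-e^{-a'})+(1-e^{-a''})$, this proves \eqref{ptw}.
\end{proof}

\begin{theorem}[Volume upper bound]\label{upper}
For every $x\in\M$ and $r>0$,
\[
\vol(B(x,r))\le C(n)e^{12\lam r^2}\Big(r^n+\int_{B(x,2r)}(r|V|-1)_+\,dg\Big).
\]
In particular the integrand may be replaced by $r^p|V|^p$ for any $p\ge1$.
\end{theorem}

\begin{proof}
Let $B=B(x,r)$ and $K=1/r$. By \eqref{w}, the pairs in $B\times B$ with $a_K\le1$ have measure at most $\vol(B)e^{9+12\lam r^2}\omega_n(2r)^n$. The other pairs are estimated by Theorem \ref{seg}. Add the two bounds and divide by $\vol(B)$.
\end{proof}

\subsection{An almost monotone quantity}

We recall some facts on optimal transport from \cite{CMS} and \cite[Chapters 8, 11, 14]{Vi}. Let $\mu_0,\mu_1$ be absolutely continuous probability measures with compact support. Their optimal transport for the quadratic cost is carried by a probability measure $\Pi$ on minimal geodesics. The law $\mu_t$ of $\gamma(t)$ has a density $\varrho_t$, and $t\mapsto\mu_t$ is a geodesic for the Wasserstein distance $W_2$. Along $\Pi$-almost every $\gamma$ there is a Jacobian $J_\gamma$ such that, for each $t$, $J_\gamma(t)=1/\varrho_t(\gamma(t))$ almost surely. In particular
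\be\label{push}
\int h(\gamma(t))J_\gamma(t)\,d\Pi\le\int h\,dg\qquad\text{for all }h\ge0.
\ee
From now on we take $K=0$, so that $A=a_0(\gamma)+\lam\ell^2$.

\begin{lemma}\label{ot}
If $\mu_0,\mu_1\le\Lambda\,dg$ are supported in $\bar B(x,R)$, then
\[
\int\big(1-e^{-a_0(\gamma)}\big)\,d\Pi\le2e^{4\lam R^2}\Lambda R\int_{B(x,2R)}|V|\,dg.
\]
\end{lemma}

\begin{proof}
Since $\zeta$ is nonincreasing, there is $t^*\in[0,1]$ with $\zeta\ge0$ on $(0,t^*)$ and $\zeta\le0$ on $(t^*,1)$. As $J_\gamma(0),J_\gamma(1)\ge1/\Lambda$, we obtain
\[
\Lambda e^\kappa J_\gamma(t)\ge e^{-\int_0^tf}\quad(t<t^*),\qquad\Lambda e^\kappa J_\gamma(t)\ge e^{-\int_t^1f}\quad(t>t^*).
\]
Multiplying by $f$ and integrating gives $1-e^{-a_0(\gamma)}\le\Lambda e^\kappa\int_0^1fJ_\gamma\,dt$. Now integrate against $\Pi$, and use $f\le2R|V|$ and \eqref{push}.
\end{proof}

Fix a point $x$ with $\vol(B(x,s))\ge\rho s^n$ for $s\le1$, and put $b=\rho^{-1/n}$. For $br\le1$, let $\mc K_r$ be the set of probability measures $\mu\le r^{-n}dg$ supported in $\bar B(x,2br)$. It is nonempty and weakly compact. Define
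\[
D(r)=W_2(\delta_x,\mc K_r),\quad\sigma(r)=\frac1{3r}\sup_{\mu\in\mc K_r}W_2(\mu,\mc K_{4r}),\quad E(r)=r^{1-n}\int_{B(x,r)}|V|\,dg+\lam r^2.
\]
Then $D(r)\le br$ and $\sigma(r)\le4b$. The element of $\mc K_r$ closest to $\delta_x$ is uniform on a ball of volume $r^n$ about $x$. Hence
\be\label{D}
D(r)^2=\int_0^\infty2s\,\big(1-r^{-n}\vol(B(x,s))\big)_+\,ds.
\ee
The quantity $\sigma$ will replace the volume ratio. Its definition is modeled on the decrease of the speed along a minimizing movement scheme for a convex functional.

\begin{theorem}[Almost monotonicity]\label{mono}
Let $T\ge16$ and $4bTr\le1$. With $C=C(n,\lam,\rho,T)$, we have

(a) $\sigma(r)^2\le\sigma(4r)^2+CE(64br)$;

(b) $D(4r)\le D(r)+3r\sigma(r)$;

(c) $\displaystyle\sigma(r)^2\le\Big(\frac{2br+D(Tr)}{(T-1)r}\Big)^2+CE(4bTr)$.
\end{theorem}

\begin{proof}
{\it Step 1.} Let $t=3/(T-1)$. We show that, for $\mu_0\in\mc K_r$ and $\mu_1\in\mc K_{Tr}$,
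\be\label{conv}
W_2(\mu_0,\mc K_{4r})^2\le t^2W_2(\mu_0,\mu_1)^2+Cr^2E(4bTr).
\ee
Since $(1-t)r+tTr=4r$, Lemma \ref{ode}(b) gives $J_\gamma(t)\ge e^{-3A}(4r)^n$. Let $\Pi'$ be the restriction of $e^{-3A}\Pi$ to the geodesics with $\gamma(t)\in\bar B(x,8br)$, and let $1-\beta$ be its mass. By \eqref{push}, its image $\mu'$ at time $t$ satisfies $\mu'\le(4r)^{-n}dg$.

Since $\vol(B(x,4br))\ge(4r)^n$, the measure $(4r)^{-n}dg-\mu'$ has mass at least $\beta$ in $B(x,4br)$. Choose a part $\mu''$ of it in that ball, of mass $\beta$. Then $\mu'+\mu''\in\mc K_{4r}$.

Transport $\mu_0$ to $\mu'+\mu''$ by following $\Pi'$ up to time $t$ and sending the remaining mass to $\mu''$ in any way. The remaining mass moves a distance at most $6br$. For a geodesic with $\gamma(t)\notin\bar B(x,8br)$, this is less than $d(\gamma(0),\gamma(t))$. So the total cost is at most
\[
t^2W_2(\mu_0,\mu_1)^2+(6br)^2\int(1-e^{-3A})\,d\Pi .
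\]
Lemma \ref{ot}, with $\Lambda=r^{-n}$ and $R=2bTr$, bounds the last integral by $CE(4bTr)$.

{\it Step 2.} Let $\mu_0\in\mc K_r$ and write $W_2(\mu_0,\mc K_{4r})=3r\xi$. There is $\mu_1\in\mc K_{16r}$ with $W_2(\mu_0,\mu_1)\le3r\xi+12r\sigma(4r)$. By \eqref{conv} with $T=16$,
\[
\xi^2\le\Big(\frac15\xi+\frac45\sigma(4r)\Big)^2+CE(64br)\le\frac15\xi^2+\frac45\sigma(4r)^2+CE(64br).
\]
This proves (a). Part (b) is the triangle inequality. For (c), apply \eqref{conv} with $\mu_1$ the element of $\mc K_{Tr}$ closest to $\delta_x$, and use $W_2(\mu_0,\delta_x)\le2br$.
\end{proof}

\section{Gradient estimates and limits with vanishing vector field}

\begin{definition}
A sequence $(\M_i,g_i,V_i,o_i)$ has \emph{vanishing drift} if \eqref{ric} holds with $\lam_i\to0$, if $\int_{B(o_i,R)}|V_i|\,dg_i\to0$ for every $R$, and if all balls of radius $r\le R_i$ have volume at least $\rho r^n$, where $R_i\to\infty$. We denote by $\mc X$ the class of pointed measured Gromov-Hausdorff limits $(X,d,\m,o)$ of such sequences, for fixed $n$ and $\rho$.
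\end{definition}

By Theorem \ref{upper} and a packing argument, every such sequence has a convergent subsequence. A diagonal argument shows that $\mc X$ is compact. We always realize a convergence inside a proper metric space $Z$.

An $RCD(0,n)$ space is a $CD(0,n)$ space whose Cheeger energy $\int|Df|^2d\m$ is a quadratic form. Here $|Df|$ is the minimal weak upper gradient. We will use the following properties of these spaces.

(P1) The ratio $\m(B(y,r))/r^n$ is continuous and nonincreasing in $r$ (\cite{St}).

(P2) A Lipschitz function with $|Df|\le1$ almost everywhere is $1$-Lipschitz (\cite{AGS2}, \cite{Gi}).

(P3) If $X$ contains a line, then $X=\R\times X'$ as a metric measure space. The factor $X'$ is $RCD(0,n-1)$ if $n\ge2$, and is a point if $n=1$ (\cite{Gi}). A noncompact $RCD(0,1)$ space is a line or a half line, with a multiple of Lebesgue measure (see \cite{KL}).

(P4) If $\m(B(y,r))/r^n$ is constant in $r$, then $X$ is a metric cone with vertex $y$ (\cite{DG}).

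\medskip
Let $Q_t$ be the diffusion semigroup of $\Delta-\langle V,\nabla\,\cdot\,\rangle$. Under \eqref{ric}, with no bound on $V$, the Bakry-\'Emery gradient estimates hold (see \cite[Section 2.3]{Wa}):
\be\label{be}
|\nabla Q_tf|^2\le e^{2\lam t}Q_t|\nabla f|^2,\qquad|\nabla Q_tf|\le\frac{e^{\lam t}}{\sqrt{2t}}\,\|f\|_\infty.
\ee
By approximation, the first holds for bounded Lipschitz $f$ and the second for bounded measurable $f$. Let $\eta$ be Lipschitz with compact support. Then $\frac{d}{dt}\int\eta\,Q_tf=-\int\langle\nabla\eta+\eta V,\nabla Q_tf\rangle$, and hence
\be\label{weak}
\Big|\int\eta\,(Q_tf-f)\,dg\Big|\le e^{\lam t}\sqrt{2t}\,\|f\|_\infty\int\big(|\nabla\eta|+|\eta V|\big)\,dg.
\ee
The next lemma is in the spirit of the energy convergence results of \cite{GMS} and \cite{CMT1}.

\begin{lemma}[Lower semicontinuity of energy]\label{lsc}
Let $\M_i\to X$ have vanishing drift. Let $f_i$ be uniformly Lipschitz functions on $\M_i$ converging locally uniformly to $f$. Then, for every Lipschitz $\eta\ge0$ with compact support in $Z$,
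\[
\int\eta|Df|^2d\m\le\liminf_{i\to\infty}\int\eta|\nabla f_i|^2dg_i.
\]
\end{lemma}

\begin{proof}
After truncation we may assume that the $f_i$ are uniformly bounded. Pass to a subsequence realizing the lower limit. For fixed $t$, the functions $Q_tf_i$ and $Q_t|\nabla f_i|^2$ are uniformly bounded and uniformly Lipschitz by \eqref{be}. So we may assume that they converge locally uniformly to functions $f^t$ and $G^t$, for $t=1,\frac12,\frac13,\dots$.

Integrating the first inequality of \eqref{be} along short geodesics shows that the local Lipschitz constant of $f^t$ is at most $\sqrt{G^t}$. By \eqref{weak},
\[
\int\eta|Df^t|^2d\m\le\int\eta\,G^td\m\le\lim_{i\to\infty}\int\eta|\nabla f_i|^2dg_i+C\sqrt t.
\]
Also by \eqref{weak}, $f^t\to f$ weakly as $t\to0$. The $f^t$ are uniformly Lipschitz and $\m$ has full support, so this convergence is locally uniform. The lemma follows from the lower semicontinuity of the minimal weak upper gradient.
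\end{proof}

Let $\lip_a\phi(y)$ be the limit, as $r\to0$, of the Lipschitz constant of $\phi$ on $B(y,r)$. It is upper semicontinuous in $y$. By \cite[Theorem 1.1]{DGP}, a compactly supported Lipschitz function $\phi$ on $X$ has a compactly supported Lipschitz extension to $Z$ with the same $\lip_a$ at all points of $X$. We call its restrictions $\phi_i$ to $\M_i$ the \emph{lifts} of $\phi$. By upper semicontinuity,
\be\label{lift}
\limsup_{i\to\infty}\int|\nabla\phi_i|^2dg_i\le\int(\lip_a\phi)^2d\m.
\ee

\begin{theorem}\label{rcd}
Every $X\in\mc X$ is an $RCD(0,n)$ space, and
\be\label{ahl}
\rho r^n\le\m(B(y,r))\le\omega_nr^n\quad\text{for all }y\in X,\ r>0.
\ee
\end{theorem}

\begin{proof}
{\it Step 1: volume bounds.} The lower bound is clear. Let $y_i\to y$ and $0<\e<r$. By Theorem \ref{seg}, the pairs in $B(y_i,\e)\times B(y_i,r)$ with $a_0>\e$ have measure $o(1)$. By \eqref{w}, the other pairs have measure at most $\vol(B(y_i,\e))\,e^{3\e+o(1)}\omega_n(r+\e)^n$. Divide by $\vol(B(y_i,\e))\ge\rho\e^n$, and let $i\to\infty$ and then $\e\to0$.

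{\it Step 2: the $CD(0,n)$ condition.} We follow the usual stability proof, as is done for integral Ricci bounds in \cite{Ke}. It suffices to consider two probability measures with continuous, compactly supported densities (\cite[Chapter 29]{Vi}). Extend the densities to functions in $C_c(Z)$, restrict them to $\M_i$ and normalize. Let $\Pi_i$ be the optimal transport between the resulting measures. For $N\ge n$, Lemma \ref{ode}(b) and the concavity of $s\mapsto s^{n/N}$ give
\[
\int(\varrho^i_t)^{1-1/N}dg_i=\int J_\gamma(t)^{1/N}d\Pi_i\ge\int e^{-3A/N}\big[(1-t)J_\gamma(0)^{1/N}+tJ_\gamma(1)^{1/N}\big]d\Pi_i.
\]
By Lemma \ref{ot}, $A\to0$ in $\Pi_i$-measure. By \eqref{push}, the bracket is bounded in $L^N(\Pi_i)$. So the right side converges to $(1-t)\int\varrho_0^{1-1/N}d\m+t\int\varrho_1^{1-1/N}d\m$.

A subsequence of the Wasserstein geodesics converges to a Wasserstein geodesic of $X$. The functional on the left is upper semicontinuous under weak convergence of the measure and the reference measure (\cite[Theorem 29.20]{Vi}). This gives the $CD(0,n)$ inequality.

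{\it Step 3: the energy is quadratic.} Let $\phi,\psi$ be compactly supported Lipschitz functions on $X$, with lifts $\phi_i,\psi_i$. Apply Lemma \ref{lsc} to $\phi_i\pm\psi_i$, and use the parallelogram law on $\M_i$ and \eqref{lift}. We obtain
\[
\int\big(|D(\phi+\psi)|^2+|D(\phi-\psi)|^2\big)d\m\le2\int\big((\lip_a\phi)^2+(\lip_a\psi)^2\big)d\m.
\]
The Cheeger energy is the $L^2$ relaxation of $\int(\lip_a\phi)^2d\m$ (\cite{AGS1}). So the inequality holds for all Sobolev functions, with $|D\phi|,|D\psi|$ on the right. Applying it to $\phi+\psi$ and $\phi-\psi$ gives the reverse inequality.
\end{proof}

\section{Splitting maps and exclusion of half spaces}

As in \cite{Co} and \cite{ChCo2}, the next result comes from the mod $2$ degree of a map to $\R^n$. Reifenberg's theorem is not available here, since $V$ may be large at small scales. Instead we find one point near which the map behaves well at all scales.

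\begin{theorem}\label{half}
Suppose that $X\in\mc X$ is $\R^n$ or a closed half space, and that $\m$ is $c$ times Lebesgue measure. Then $X=\R^n$ and $c=1$.
\end{theorem}

\begin{proof}
Let $\M_i\to X$ have vanishing drift. After moving the base points, we may assume that $o_i\to0$ and that $B(0,4)$ is a full Euclidean ball in $X\subset\R^n$.

{\it Step 1: construction of splitting maps.} Let $\phi\in C_c^1(\R^n)$, and let $\phi_i$ be the lifts of $\phi|_X$. For uniformly Lipschitz $f_i\to f$, we claim that
\be\label{ws}
\int\langle\nabla\phi_i,\nabla f_i\rangle\,dg_i\to\int\langle\nabla\phi,\nabla f\rangle\,d\m.
\ee
Indeed, Lemma \ref{lsc} for $\phi_i+sf_i$ and \eqref{lift} give
\[
2s\int\langle\nabla\phi,\nabla f\rangle\,d\m\le\liminf_{i\to\infty}2s\int\langle\nabla\phi_i,\nabla f_i\rangle\,dg_i+Cs^2,
\]
and we let $s\to0$ from both sides.

Choose a smooth map $\Phi:X\to\R^n$, compactly supported in the interior of $X$ and equal to the identity on $B(0,3)$. Let $h_i$ be the lifts of the components of $h=\Phi-\Delta\Phi$, and put $u_i=\int_0^\infty e^{-t}Q_th_i\,dt$. By \eqref{be}, the maps $u_i:\M_i\to\R^n$ are uniformly bounded and uniformly Lipschitz for large $i$. They are $C^2$ solutions of
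\be\label{res}
u_i-\Delta u_i+\langle V_i,\nabla u_i\rangle=h_i.
\ee
By \eqref{ws}, any subsequential limit $u$ is a bounded Lipschitz weak solution of $u-\Delta u=h$ on $X$, with Neumann boundary condition. So is $\Phi$. Testing the difference of the two equations with $e^{-|x|}(u-\Phi)$ shows that $u=\Phi$. Thus $u_i\to\Phi$ locally uniformly, and \eqref{res} gives $\int_{B(o_i,2)}|\Delta u_i|\to0$.

Fix $\xi\in\R^n$. Let $f_i=\xi\cdot u_i$, and let $\phi_i$ be the lifts of $\xi\cdot\Phi$. Take a cut-off function $\eta\geq 0$ equal to $1$ on $B(o_i,2)$ and on the supports of the $\phi_i$. Then
\[
\int\eta|\nabla(f_i-\phi_i)|^2=-\int(f_i-\phi_i)\big(\eta\Delta f_i+\langle\nabla\eta,\nabla f_i\rangle\big)-\int\langle\nabla\phi_i,\nabla(f_i-\phi_i)\rangle .
\]
This tends to $0$ by \eqref{res} and \eqref{ws}. On $B(o_i,5/2)$ we have $|\nabla\phi_i|\le|\xi|+o(1)$, by the upper semicontinuity of $\lip_a$. Lemma \ref{lsc} then forces $\int_{B(o_i,2)}\big||\nabla\phi_i|^2-|\xi|^2\big|\to0$, and the same holds for $f_i$. By polarization, the function
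\[
e_i=|V_i|+|\Delta u_i|+\sum_{j,k}\big|\langle\nabla u_i^j,\nabla u_i^k\rangle-\delta_{jk}\big|
\]
satisfies $\int_{B(o_i,2)}e_i\,dg_i\le\e_i^2$ for some positive $\e_i\to0$.

{\it Step 2: choice of a good point.} Consider the points $y\in B(o_i,1)$ such that $\int_{B(y,r)}e_i>\e_i\vol(B(y,5r))$ for some $r\le1$. By the Vitali covering lemma they have volume at most $\e_i$. So for large $i$ we can choose $x_i\in B(o_i,1)$ which is not one of them.

Let $I(r)=r^{-n}\int_{B(x_i,r)}e_i$. Theorem \ref{upper} gives $I(r)\le C\e_i(1+I(10r))$ for $r\le1/10$, while $I(r)\le10^n\e_i^2$ for $1/10\le r\le1$. By induction,
\be\label{max}
I(r)\le C\e_i\quad\text{for all }0<r\le1.
\ee
Letting $r\to0$, we see that $du_i(x_i)$ is invertible for large $i$.

{\it Step 3: for large $i$, $x_i$ is the only point of $B(o_i,2)$ where $u_i=u_i(x_i)$.} Suppose that, along a subsequence, $y_i$ is another such point. Then $r_i=d(x_i,y_i)\to0$, since $u_i$ converges to the identity on $B(0,3)$.

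By \eqref{max}, the sequence $(\M_i,r_i^{-2}g_i,r_i^2V_i,x_i)$ has vanishing drift. Let $(X',d,\m',o')$ be a subsequential limit, and let $s=d(o',\cdot)$. We may assume that the maps $U_i=(u_i-u_i(x_i))/r_i$ converge to a Lipschitz map $U$. Then $U$ vanishes at $o'$ and at some point where $s=1$.

In the rescaled metrics, \eqref{max} shows that $\Delta U_i\to0$ and $\langle\nabla U_i^j,\nabla U_i^k\rangle\to\delta_{jk}$ in $L^1$ on bounded sets. By Lemma \ref{lsc} and (P2), $\xi\cdot U$ is $|\xi|$-Lipschitz for every $\xi$. Hence $|U|\le s$. Now integrate the identity
\[
\frac12\Delta|U_i|^2=\sum_j|\nabla U_i^j|^2+U_i\cdot\Delta U_i
\]
against $(2-d(x_i,\cdot))_+$, integrate by parts, and pass to the limit. The operator norm of $dU_i$ tends to $1$ in $L^1$, so we get
\[
n\int(2-s)_+\,d\m'\le\int_{B(o',2)}|U|\,d\m'.
\]
On the other hand, (P1) gives $\int(2-s)_+d\m'=\int_0^2\m'(B(o',t))\,dt\ge\frac2{n+1}\m'(B(o',2))$. This is equivalent to
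\[
\int_{B(o',2)}s\,d\m'\le n\int(2-s)_+\,d\m'.
\]
Since $|U|\le s$ and $\m'$ has full support, $|U|=s$ on $B(o',2)$. This is a contradiction.

{\it Step 4: the degree.} Extend the inclusion $X\to\R^n$ to a Lipschitz map on $Z$, and glue its restriction to $\M_i$ with $u_i$ by a cut-off function. We obtain continuous maps $G_i:\M_i\to\R^n$ which equal $u_i$ on $B(o_i,3/2)$ and converge locally uniformly to the inclusion.

Fix $R>3$, and let $\Omega$ be the ball of radius $R-1$ about $0$ in $\R^n$. For large $i$ the map $G_i:B(o_i,R)\cap G_i^{-1}(\Omega)\to\Omega$ is proper. Any preimage of $u_i(x_i)$ lies within $o(1)$ of $x_i$, so by Step 3 the only one is $x_i$. By Step 2, $G_i$ is a local diffeomorphism there. So the mod $2$ degree is $1$, and the map is onto. Its image lies within $o(1)$ of $X$. Hence $\Omega\subset X$ for every $R$, that is, $X=\R^n$.

Finally, $u_i(B(o_i,1+o(1)))$ covers the unit ball of $\R^n$, and $|\det du_i|\to1$ in $L^1$ on $B(o_i,2)$. The area formula gives $c\ge1$, and \eqref{ahl} gives $c\le1$.
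\end{proof}

\section{Main theorems: metric cones, size of the singular set, volume continuity}

Assume \eqref{ric}, \eqref{nc} and \eqref{lp}. By Theorem \ref{upper}, $\vol(B(o_i,R))$ is bounded for each $R$. So the sequence is precompact, and \eqref{lp} also holds with exponent $1$. Suppose that $\M_i\to Y$. After passing to a subsequence, we have weak limits
\[
dg_i\to\m,\qquad|V_i|\,dg_i\to\nu,\qquad|V_i|^p\,dg_i\to\nu_p .
\]
Define
\[
\mc G=\Big\{x\in Y:\ \int_0^1\frac{\nu(B(x,r))}{r^n}\,dr<\infty\Big\}.
\]
For $x\in\mc G$ and any $c>0$, the numbers $r^{1-n}\nu(\bar B(x,r))$ are summable over $r=c4^{-k}$, $k\geq 0$. In particular they tend to $0$ as $r\to0$. Let $s_j\to0$. By a diagonal argument, a subsequence of $(Y,s_j^{-1}d,s_j^{-n}\m,x)$ converges, and its limit is also the limit of a sequence with vanishing drift. So all tangent cones at points of $\mc G$ belong to $\mc X$.

\begin{theorem}[Volume cones]\label{cone}
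For $x\in\mc G$, the density $\theta(x)=\lim_{r\to0}r^{-n}\m(B(x,r))$ exists. Every tangent cone $X$ at $x$ satisfies $\m_X(B(o,r))=\theta(x)r^n$ for all $r$, and is a metric cone.
\end{theorem}

\begin{proof}
Let $x_i\to x$ and $r_k=4^{-k}$. Let $D_i,\sigma_i$ be the functions of Theorem \ref{mono} at $x_i$. By \eqref{D}, $D_i$ converges to the function $D$ defined by the same formula on $Y$. After passing to a subsequence, $\sigma_i(r_k)$ converges to a number $\tau_k\le4b$ for each large $k$.

By Theorem \ref{mono}(a), $\tau_k^2\le\tau_{k-1}^2+\e_k$ with $\sum\e_k<\infty$. So $\tau_k$ converges to a limit $\tau$. By part (b),
\[
D(r_k)\le\sum_{j>k}3r_j\tau_j=(\tau+o(1))\,r_k.
\]
By part (c), for $T\ge16$ any power of $4$,
\[
\tau\le\frac{2b}{T-1}+\frac T{T-1}\liminf_{k\to\infty}\frac{D(r_k)}{r_k}.
\]
Letting $T\to\infty$, we conclude that $D(r_k)/r_k\to\tau$.

Let $X$ be a tangent cone at $x$. After rescaling, it is a limit along a subsequence of $(r_k)$. So the function $D_X$ defined by \eqref{D} on $X$ satisfies $D_X(4^j)=\tau4^j$ for all $j\in\mathbb Z$. By (P1) and \eqref{ahl}, the ratio $\m_X(B(o,r))/r^n$ decreases from a finite limit $\theta_0$ at $r=0$ to a positive limit $\theta_\infty$ at infinity. Letting $j\to\mp\infty$ in \eqref{D} gives
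\[
\tau^2=\frac n{n+2}\,\theta_0^{-2/n}=\frac n{n+2}\,\theta_\infty^{-2/n}.
\]
So the ratio is constant, and its value does not depend on $X$. This gives the existence of $\theta(x)$, and (P4) completes the proof.
\end{proof}

The next proof follows the stratification arguments of \cite{ChCo2} and \cite{Wh}. The density need not be semicontinuous on $Y$, so we work on sets where it converges uniformly.

\begin{theorem}[Singular points in $\mc G$]\label{strat}
A point $x\in\mc G$ is regular if and only if $\theta(x)=\omega_n$. Moreover $\dim(S(Y)\cap\mc G)\le n-2$.
\end{theorem}

\begin{proof}
{\it Step 1: vertices.} Let $\mc C$ be the compact class of those $X\in\mc X$ for which $\m(B(o,r))/r^n$ is a constant $\theta(X)$. For $\e\ge0$, let
\[
P_\e(X)=\{y\in X:\ \m(B(y,r))\le(\theta(X)+\e)r^n\ \text{ for all }r>0\}.
\]
The volume ratio at any point decreases to $\theta(X)$. So by (P4), $X$ is a metric cone about each $y\in P_0(X)$. If $y\ne o$, the segment from $y$ to $o$ therefore extends beyond $o$. A geodesic through the vertex of a cone extends to a line, so there is a line through $y$ and $o$.

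Use (P3) to write $X=\R^k\times X'$, where $X'$ contains no line and $o=(0,o')$. The projection of a line to $X'$ is constant. Hence $P_0(X)\subset\R^k\times\{o'\}$.

If $\theta(X)=\omega_n$, then $P_0(X)=X$ by \eqref{ahl}. So $X'$ is a point and $X=\R^n$. If $k\ge n-1$, then (P3) and Theorem \ref{half} show that $X=\R^n$ and $\theta(X)=\omega_n$. This proves the first assertion. It also shows that $k\le n-2$ whenever $\theta(X)<\omega_n$.

{\it Step 2: covering the almost vertices.} Fix $s>n-2$ and $\eta>0$. Choose $\beta<1/8$ and an integer $N$ such that $N(8\beta)^s<1$ and the closed unit ball of $\R^{n-2}$ is covered by $N$ balls of radius $\beta/2$.

There is $\e>0$ such that, for every $X\in\mc C$ with $\theta(X)\le\omega_n-\eta$, the set $P_\e(X)\cap\bar B(o,1)$ is covered by $N$ balls of radius $\beta$. Otherwise take counterexamples $X_j$ with $\e_j\to0$ and a limit $X$. Limits of points of $P_{\e_j}(X_j)$ lie in $P_0(X)$, and Step 1 gives a contradiction.

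{\it Step 3: iteration.} The set $\{x\in\mc G:\theta(x)\le\omega_n-\eta\}$ is a countable union of sets
\[
F=\big\{x\in\mc G:\ \theta(x)\le\omega_n-\eta,\ \ |r^{-n}\m(B(x,r))-\bar\theta|\le\e/2\ \text{ for all }r\le\bar r\big\},
\]
with $\bar\theta,\bar r$ rational. Let $x\in F$, and let $X$ be a tangent cone at $x$. Limits of points of $F$ under the blow-up lie in $P_\e(X)$. By Step 2, for all sufficiently small $r$ the set $F\cap\bar B(x,r)$ is covered by $N$ balls of radius $2\beta r$.

Let $F_j$ be the set of $x\in F$ for which this holds for all $r\le1/j$. For $x\in F_j$ and $r\le1/j$, the set $F_j\cap\bar B(x,r)$ is covered by $N$ balls of radius $4\beta r$ centered in $F_j$. Iterating and using $N(8\beta)^s<1$, we get $\mc H^s(F_j)=0$. Since $s>n-2$ and $\eta>0$ are arbitrary, the theorem follows.
\end{proof}

\begin{lemma}\label{bad}
If $p\le n$, then $\dim(Y\setminus\mc G)\le n-p$. If $p>n$, then $\mc G=Y$.
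\end{lemma}

\begin{proof}
Let $\e>0$, and suppose that $\nu_p(B(x,r))=O(r^{n-p+\e})$ as $r\to0$. Theorem \ref{upper} gives $\m(B(x,r))=O(r^n)$. H\"older's inequality then gives $\nu(B(x,r))=O(r^{n-1+\e/p})$, so $x\in\mc G$. If $p\le n$, the Vitali covering lemma shows that the supposition holds outside a set of $\mc H^{n-p+\e}$ measure zero. If $p>n$, it holds everywhere with $\e=p-n$.
\end{proof}

\begin{theorem}[Volume continuity]\label{volc}
We have $\m=\mc H^n$ on $Y$.
\end{theorem}

\begin{proof}
By the Vitali covering lemma, for $\m$-almost every $x$ there is $t<\infty$ such that $\nu(B(x,r))\le t\,\m(B(x,5r))$ for all $r\le1$. At such a point, Theorem \ref{upper} shows that $I(r)=r^{-n}\nu(B(x,r))$ satisfies $I(r)\le Ct(1+rI(11r))$. So $I$ is bounded and $x\in\mc G$. Thus $\m(Y\setminus\mc G)=0$.

By Theorem \ref{strat} and Lemma \ref{bad}, the set $Y_0=\mc G\setminus S(Y)$ has full $\mc H^n$ measure. Since $\theta\le\omega_n$ on $\mc G$, it also has full $\m$ measure. On $Y_0$ we have $\theta=\omega_n$, so $\m\ge\mc H^n$ there by the standard density theorem (\cite[Theorem 2.4.3]{AT}).

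For the converse, fix $\e>0$. At each $x\in Y_0$ the blow-ups converge to $\R^n$ with Lebesgue measure. By the isodiametric inequality in $\R^n$, there is $r_x>0$ such that
\[
\m(F)\le(1+\e)\,\omega_n(\diam F/2)^n
\]
for all closed sets $F\ni x$ of diameter at most $r_x$. Hence $\m\le(1+\e)\mc H^n$, as outer measures, on each set $\{r_x\ge1/j\}$. Let $j\to\infty$ and $\e\to0$.
\end{proof}

We can now finish the proofs of the results in the introduction. The assertions on optimality, and Theorem \ref{main3}(b), are proved in the appendix.

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Theorem \ref{main1} follows from Theorem \ref{strat}, Lemma \ref{bad} and Theorem \ref{volc}. The limit measure does not depend on the subsequence, so the whole sequence of volume measures converges.

By Fatou's lemma and Fubini's theorem,
\be\label{fatou}
\int_0^1\frac{\nu(B(x,r))}{r^n}\,dr\le\liminf_{i\to\infty}\int_0^1r^{-n}\int_{B(x_i,r)}|V_i|\,dg_i\,dr,
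\ee
and the right side is finite under \eqref{riesz}. So Theorem \ref{main2}(a) follows from Theorems \ref{rcd}, \ref{cone} and \ref{strat}. Part (b), and part (c) for $p>n$, follow from Lemma \ref{bad}.

In the Lorentz case, let $V_i^*$ be the decreasing rearrangement of $|V_i|$ on $B(x_i,2)$. The assumption is that $\int_0^\infty s^{1/n-1}V_i^*(s)\,ds$ is bounded. This bounds the $L^n$ norm, so $\vol(B(x_i,r))\le Cr^n$ for $r\le1$ by Theorem \ref{upper}. The integral on the right of \eqref{fatou} is therefore at most
\[
\int_0^1r^{-n}\int_0^{Cr^n}V_i^*(s)\,ds\,dr\le C\int_0^\infty s^{1/n-1}V_i^*(s)\,ds.
\]
Hence $\mc G=Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(a)]
On a minimal geodesic from $x$, the point at distance $s$ from $x$ has distance at least $|s-d(x,O_i)|$ from $O_i$. So the integral of $|V_i|$ along a minimal geodesic of length $\ell$ is at most $2\int_0^\ell H$. The first inequality in \eqref{w} now gives \eqref{nc}, with a smaller $\rho$. The second gives, in polar coordinates,
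\[
\int_{B(x,R)}|V_i|\,d(x,\cdot)^{1-n}\,dg_i\le C(n,\lam,H,R)\quad\text{for all }x\in\M_i.
\]
Thus \eqref{lp} holds with $p=1$, and \eqref{riesz} holds at every point. Apply Theorems \ref{main1} and \ref{main2}(a).
\end{proof}

\section{Appendix: examples}

The bound $n-2$ is attained already for $V=0$, by smoothings of the product of $\R^{n-2}$ with a two dimensional cone. The other examples have the form
\[
g=dr^2+\phi(r)^2g_{S^m}+h(r)^2dx^2,\qquad V=v(r)\partial_r,\qquad m\ge2,
\]
so their vector fields are gradients. With $k=-h'/h$, the eigenvalues of $\Ric+\frac12\mc L_Vg$ are
\[
\begin{aligned}
\Lambda_r&=-m\frac{\phi''}\phi+k'-k^2+v',\\
\Lambda_S&=-\frac{\phi''}\phi+(m-1)\frac{1-\phi'^2}{\phi^2}+(k+v)\frac{\phi'}\phi,\\
\Lambda_x&=k'-k^2+mk\frac{\phi'}\phi-vk.
\end{aligned}
\]
If the factor $dx^2$ is absent, we set $k=0$ and omit $\Lambda_x$. Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty)$. Fix also a smooth nonincreasing function $\psi$ with $\psi=1$ on $[0,1]$, $\psi=0$ on $[4,\infty)$, $\psi(2)\le1/2$, and $\psi'\le-1/8$ on $[2,3]$.

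The first example adapts the construction of Pan and Wei \cite{PaW}. In their work a sphere of large dimension compensates for the negative curvature of a Grushin metric. Here the vector field does so, which keeps the dimension fixed and the limit noncollapsed.

\begin{proposition}[Large singular sets]\label{exgru}
Let $n\ge4$, $p\ge1$, $q>0$ and $1+q<n-p$. There is a sequence satisfying \eqref{ric} with $\lam=0$, \eqref{nc} and \eqref{lp}, whose limit has $\dim S(Y)=1+q$. No tangent cone at a point of $S(Y)$ is a metric cone.
\end{proposition}

\begin{proof}
{\it Step 1: one manifold.} Let $m=n-2$, $x\in\R$, and fix $b\ge q$. Define
\[
\phi(0)=0,\qquad\phi'=\e+(1-\e)\psi,\qquad k=\frac{q\e\chi}\phi,\qquad v=-(b+1)k.
\]
This gives a smooth complete metric on $\R^n$, and
\[
\begin{aligned}
\phi\Lambda_r&=-m\phi''-bq\e\chi'+k(b\phi'-q\e\chi),\\
\phi^2\Lambda_S&=-\phi\phi''+(m-1)(1-\phi'^2)-bq\e\chi\phi',\\
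\phi\Lambda_x&=q\e\chi'+(m-1)k\phi'+bk^2\phi.
\end{aligned}
\]
For $\e\le1/2$ we have $\e\le\phi'\le1$ and $\phi''\le0$. Moreover $\phi''\le-1/16$ where $\chi'\ne0$, and $\phi'\le3/4$ where $\chi\ne0$. So all three expressions are nonnegative for small $\e$. For $r\ge4$ we have $\phi=\e s$ and $k=q/s$, where $s=r+r_0$ for a constant $r_0$. We normalize $h=s^{-q}$ there.

Fix $\e$. Then $\phi\asymp r$, $h\asymp(1+r)^{-q}$ and $|V|\le C/(1+r)$. A ball of radius $R$ contains a ball of radius $R/4$ centered in $\{r\ge R/2\}$. On the smaller ball $r$ varies by a bounded factor, so $g$ is uniformly equivalent to a Euclidean metric there. Hence all balls of any radius $R$ have volume at least $\rho R^n$.

Let $o$ be the origin. For $R\ge1$, the ball $B(o,R)$ lies in $\{r\le R,\ |x|\le CR^{1+q}\}$. Since $m-q-p>-1$,
\[
\int_{B(o,R)}|V|^p\,dg\le CR^{1+q}\int_0^R(1+r)^{m-q-p}\,dr\le CR^{n-p}.
\]
So the rescalings $(g_i,V_i)=(i^{-2}g,i^2V)$ satisfy \eqref{nc} and \eqref{lp}.

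{\it Step 2: the limit.} Rescale $r$ by $i$ and $x$ by $i^{1+q}$. Then $g_i$ converges smoothly on $\{r>0\}$ to
\[
dr^2+\e^2r^2g_{S^m}+r^{-2q}dx^2.
\]
The spheres in $\{r\le\eta\}$ have diameter $O(\eta)$ and $h$ is nonincreasing. So a curve can be pushed out of this region while increasing its length by $O(\eta)$. It follows that $Y$ is the completion of the displayed metric.

The completion adds a line $\Sigma=\{r=0\}$, on which
\[
d(x,x')\asymp\inf_{r>0}\big(r+r^{-q}|x-x'|\big)\asymp|x-x'|^{1/(1+q)}.
\]
Thus $\dim\Sigma=1+q$. The maps $(r,x)\mapsto(tr,t^{1+q}x)$ are homotheties, and translations in $x$ are isometries. So $Y$ is its own tangent cone at each point of $\Sigma$.

Finally, $Y$ is not a metric cone. A vertex in the smooth part would make it flat. A vertex on $\Sigma$ would force $\Ric(\partial_r,\partial_r)=0$ along the radial rays from that vertex, whereas $\Ric(\partial_r,\partial_r)=-q(q+1)/r^2$.
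\end{proof}

Letting $1+q\to n-p$ proves the optimality assertions in Theorems \ref{main1} and \ref{main2}(b).

\begin{proposition}[Unit scale noncollapsing is not enough]\label{exhorn}
Let $n\ge4$, $1\le p<\infty$ and $q>0$. There is a convergent sequence satisfying \eqref{ric}, \eqref{lp} and $\vol(B(\cdot,1))\ge\rho$, whose limit has $\dim S(Y)=1+q$.
\end{proposition}

\begin{proof}
Choose $c\ge2$ with $mc>q+p$, where $m=n-2$. Let $\zeta$ be a smooth nondecreasing function on $[1,\infty)$, equal to $1$ near $1$ and to $t^{c-1}$ for $t\ge2$. In Step 1 above, let $s_1=4+r_0$, and replace $\phi$ by $\e s\,\zeta(s/s_1)$ for $s\ge s_1$. Keep $k=q/s$ and $v=-(b+1)k$ there.

In this region $1/s\le\phi'/\phi\le C/s$ and $|\phi''/\phi|\le C/s^2$, with $C=C(c)$. So $\Lambda_x\ge0$, and $\Lambda_r\ge0$ once $b$ is large. Also $\Lambda_S\ge0$ as long as $\phi/s\le\e_0$, where $\e_0>0$ does not depend on $\e$.

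Rescale so that $\phi/s=\e_0$ at $s=1$, normalize $h=s^{-q}$ again, and take $x\in\R/\mathbb Z$. Continue $\phi,h,v$ beyond $s=1$ by fixed smooth functions, with $\phi,h$ positive, and with $\phi,h$ constant and $v=0$ for $s\ge2$. Then \eqref{ric} holds with $\lam$ independent of $\e$. Every unit ball contains a ball of radius $1/4$ in $\{s\ge1/4\}$, so its volume is bounded below.

Before rescaling we have $r_0\asymp1/\e$, so $s\asymp s_1$ on the cap $\{s\le s_1\}$. It follows that $\phi\le Cs^c$, $h\le Cs^{-q}$ and $|V|\le C/s$ on all of $\{s\le1\}$, uniformly in $\e$. Hence $\int|V|^p\le C+C\int_0^1s^{mc-q-p}ds<\infty$.

As $\e\to0$, the manifolds converge to the completion of a metric which equals $ds^2+\e_0^2s^{2c}g_{S^m}+s^{-2q}dx^2$ for $s\le1$. As before, $\{s=0\}$ has dimension $1+q$. Its points are singular, because their tangent cone is the two dimensional half plane $ds^2+s^{-2q}dx^2$.
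\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(b)]
We omit the factor $dx^2$ and take $m=n-1$.

{\it Step 1: the vector field.} The function $H_1=\min(H,1/r)$ is nonincreasing, and $\int_0^1H_1=\infty$. Indeed, either $H_1=H$ near $0$, or $\int_{r/2}^rH_1\ge1/2$ for arbitrarily small $r$. Let $\beta(r)$ be the average of $H_1(tr)$ against a smooth probability density supported in $1<t<2$. Then $\beta$ is smooth and nonincreasing, and
\[
H_1(2r)\le\beta(r)\le H_1(r),\qquad|\beta'|\le C/r^2,\qquad\int_0^1r|\beta'|\,dr=\infty.
\]
The last property follows by integration by parts. Put $v=-c\beta$, where $c\in(0,1)$ is a small constant fixed in Step 3.

{\it Step 2: the limit metric.} Since $\int_0^1rv'\,dr=\infty$, we can choose a rapidly decreasing sequence $r_j\to0$, $j\ge4$, and a smooth function $\Psi:(0,\infty)\to[1,2]$ as follows. On $[r_j/j,jr_j]$ we have $\Psi(r)=1+\psi(r/r_j)$. Between two consecutive such intervals, $\Psi$ rises from $1$ to $2$ with $0\le\Psi'\le rv'/m$. For $r\ge4r_4$ we have $\Psi=1$.

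Let $\phi(r)=\e\int_0^r\Psi$, so that $\e r\le\phi\le2\e r$. Then $m\phi''/\phi\le m(\Psi')_+/r\le v'$, and hence $\Lambda_r\ge0$. Moreover
\be\label{LS}
r^2\Lambda_S\ge\frac{(m-1)(1-4\e^2)}{4\e^2}-C>0
\ee
for small $\e$. Let $Y$ be the completion of $dr^2+\phi^2g_{S^m}$.

The tangent cone of $Y$ at $r=0$ along the scales $r_j$ has warping function $\e\int_0^r(1+\psi)$. Its volume ratio at the origin is not constant, and it is smooth elsewhere and not flat. So it is not a metric cone about any point.

{\it Step 3: smoothing.} Put $v_j=\chi(r/r_j)v$. On $[2r_j,3r_j]$ we have $v_j'\ge-Cc/r_j^2$ and $\phi''/\phi\le-1/(48r_j^2)$. Fix $c$ so small that $\Lambda_r\ge0$ there. Inequality \eqref{LS} is not affected.

On $[r_j/2,2r_j]$ the function $\phi$ is concave and $v_j=0$. Near $r_j/2$ it is linear with slope $2\e$, and $\phi(r_j/2)\le\e r_j$. So we can replace it on $\{r\le r_j/2\}$ by a smooth concave function on $[a_j,r_j/2]$, where $0<a_j<r_j/2$. We take this function equal to $r-a_j$ near $a_j$ and to $\phi$ near $r_j/2$.

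This gives smooth complete manifolds $\M_j$ with poles $O_j$, on which \eqref{ric} holds with $\lam=0$. Since $d(\cdot,O_j)=r-a_j\le r$, we have $|V_j|\le H(d(\cdot,O_j))$. The warping functions have slope between $\e$ and $1$. So the $\M_j$ are uniformly bi-Lipschitz to $\R^n$, and \eqref{nc} holds. Finally $(\M_j,O_j)$ converges to $Y$.
\end{proof}

If $H(r)=1/(r\log(1/r))$ near $0$, then the fields $V_j$ just constructed are locally bounded in $L^n$. This proves the last assertion of Theorem \ref{main2}(c).

\end{document}
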